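# Huber, total variation and subtractive contamination are equivalent for testing: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vallinayagam, Pensia and Jog proved that the sample complexities of robust binary hypothesis testing under Huber, total variation and subtractive contamination are comparable after rescaling the contamination level. We prove a stronger form of their theorem with three explicit maps on pairs of distributions. Two maps add the same mass to both distributions, and the third is a pointwise truncation. The proof uses no least favourable distributions and no clipping thresholds. One computation on three points gives all the optimality claims.

## 1. Introduction

Let $p,q$ be distributions on a finite set $\mathcal X$. Operations and inequalities on vectors in $\mathbb R^{\mathcal X}$ are pointwise. Write $\|u\|=\sum_x|u(x)|$, so that $d_{\rm TV}(p,q)=\frac12\|p-q\|=\|(p-q)_+\|$.

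For $\varepsilon\ge0$, the three uncertainty sets around $p$ consist of the distributions $P$ satisfying
$$
\text{Hub: } P\ge(1-\varepsilon)p,\qquad
\text{TV: } d_{\rm TV}(P,p)\le\varepsilon,\qquad
\text{Sub: } P\le(1+\varepsilon)p .
$$
For a model $A$, call $(P,Q)$ an *$A(\varepsilon)$-pair* if $P$ lies in the set around $p$ and $Q$ lies in the set around $q$.

The sample complexity $n_A(\varepsilon)$ is the least number of i.i.d. samples with which some test between the two sets has worst-case type I error plus worst-case type II error at most $1/10$. It may be infinite, and it is nondecreasing in $\varepsilon$. The symbol $\lesssim$ hides a universal constant, and $\lesssim_\delta$ hides a constant depending only on $\delta$.

### The known result

The main theorem of [VPJ] is the following (Theorems 6.1, 6.5 and 6.11 there, with the optimality claims summarised in its Section 1.1).

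**Theorem A (Vallinayagam, Pensia and Jog).** *Let $\delta>0$ and $\varepsilon\le d_{\rm TV}(p,q)/4$. In (b) and (c), assume also that $\varepsilon$ is below a constant depending only on $\delta$. Then*

- *(a)* $\ n_{\rm Hub}(\varepsilon)\lesssim n_{\rm TV}(\varepsilon)\lesssim n_{\rm Hub}(2\varepsilon)$,
- *(b)* $\ n_{\rm Sub}(\varepsilon)\lesssim n_{\rm TV}(\varepsilon)\lesssim_\delta n_{\rm Sub}((2+\delta)\varepsilon)$,
- *(c)* $\ n_{\rm Sub}(\varepsilon)\lesssim n_{\rm Hub}(\varepsilon)\lesssim_\delta n_{\rm Sub}((1+\delta)\varepsilon)$.

*The factor $2$ in (a) cannot be lowered, and the slack $\delta$ in (b) and (c) cannot be removed.*

The proof in [VPJ] is the only one I know of. It starts from Huber's least favourable distributions [H], which depend on two implicitly defined clipping thresholds, and it derives their analogues for the subtractive model. It then compares the resulting Hellinger distances through five lemmas and two case analyses on the size of the thresholds.

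### What is new

We replace the three sandwiches by one cycle of three inequalities, each proved in a few lines from the definitions.

**Theorem 1.** *For all $p$ and $q$,*
$$
n_{\rm Sub}(\varepsilon)\ \lesssim\ n_{\rm TV}(\varepsilon/2)\ \lesssim\ n_{\rm Hub}(\varepsilon)\ \lesssim\ \frac1\delta\, n_{\rm Sub}((1+\delta)\varepsilon). \tag{1}
$$
*The first two inequalities hold for every $\varepsilon\ge0$. The third holds whenever $0<\delta\le1$ and $0\le\varepsilon\le\delta/10$.*

**Theorem 1 implies (a)–(c).** By monotonicity we may assume $\delta\le1$. Part (c) is contained in (1). Applying (1) with $2\varepsilon$ and $\delta/2$ gives the upper bound in (a), and also
$$
n_{\rm Sub}(\varepsilon)\le n_{\rm Sub}(2\varepsilon)\lesssim n_{\rm TV}(\varepsilon)\lesssim \delta^{-1}n_{\rm Sub}((2+\delta)\varepsilon),
$$
where the last step needs $\varepsilon\le\delta/40$. This proves (b). The lower bound in (a) holds because each Huber set lies in the corresponding TV set: $P\ge(1-\varepsilon)p$ implies $(p-P)_+\le\varepsilon p$.

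Theorem 1 is stronger than these inequalities in three ways.

1. The lower bound in (b) improves from $n_{\rm Sub}(\varepsilon)$ to $n_{\rm Sub}(2\varepsilon)$, so the two sides of (b) now match up to the slack.
2. The dependence on the slack is $1/\delta$, which is optimal.
3. The hypothesis $\varepsilon\le d_{\rm TV}(p,q)/4$ is not needed.

Section 2 proves Theorem 1. Section 3 proves the optimality claims, including those of Theorem A. No result of [VPJ] is used.

## 2. Proof of Theorem 1

For nonnegative vectors $u,v$, let $H^2(u,v)=\sum_x(\sqrt{u(x)}-\sqrt{v(x)})^2$. Let $h_A(\varepsilon)$ be the minimum of $H^2(P,Q)$ over all $A(\varepsilon)$-pairs. The uncertainty sets are compact and convex, so the classical Le Cam–Birgé bound gives
$$
\frac{4}{5\,h_A(\varepsilon)}\le n_A(\varepsilon)\le\frac{42}{h_A(\varepsilon)}. \tag{2}
$$
This bound holds for any two compact convex sets of distributions, and the appendix gives a short proof. It therefore suffices to show
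$$
h_{\rm Sub}(\varepsilon)\ \ge\ h_{\rm TV}(\varepsilon/2)\ \ge\ h_{\rm Hub}(\varepsilon)\ \ge\ \frac\delta4\,h_{\rm Sub}((1+\delta)\varepsilon). \tag{3}
$$
For each inequality, we turn an arbitrary pair of one model into a pair of the next.

The first two steps add a common mass. For distributions $P,Q$ and a vector $m\ge0$, put
$$
P_m=\frac{P+m}{1+\|m\|},\qquad Q_m=\frac{Q+m}{1+\|m\|}.
$$
Concavity of the square root gives $|\sqrt{P+m}-\sqrt{Q+m}|\le|\sqrt P-\sqrt Q|$. Hence
$$
H^2(P_m,Q_m)\le H^2(P,Q). \tag{4}
$$

**Step 1: from Sub to TV.** A ${\rm Sub}(\varepsilon)$-pair has the form $P=(1+\varepsilon)p-a$, $Q=(1+\varepsilon)q-b$, with $a,b\ge0$ and $\|a\|=\|b\|=\varepsilon$. Take $m=(a+b)/2$. Then $\|m\|=\varepsilon$ and
$$
P_m-p=q-Q_m=\frac{b-a}{2(1+\varepsilon)}.
$$
This vector has norm at most $\varepsilon$, so $(P_m,Q_m)$ is a ${\rm TV}(\varepsilon/2)$-pair. Now (4) gives the first inequality in (3).

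**Step 2: from TV to Hub.** Given a ${\rm TV}(\varepsilon/2)$-pair $(P,Q)$, take $m=(p-P)_++(q-Q)_+$. Then $\|m\|\le\varepsilon$ and $P+m\ge p$, so
$$
P_m\ge \frac{p}{1+\varepsilon}\ge(1-\varepsilon)p .
$$
Likewise $Q_m\ge(1-\varepsilon)q$. Thus $(P_m,Q_m)$ is a ${\rm Hub}(\varepsilon)$-pair, and (4) gives the second inequality.

**Step 3: from Hub to Sub.** A ${\rm Hub}(\varepsilon)$-pair has the form $P=p_0+a$, $Q=q_0+b$, where $p_0=(1-\varepsilon)p$, $q_0=(1-\varepsilon)q$, $a,b\ge0$ and $\|a\|=\|b\|=\varepsilon$. Put
$$
d=|\sqrt P-\sqrt Q|,\qquad k=\sqrt{1+2/\delta}.
$$
At each point, lower the larger of $\sqrt{p_0}$ and $\sqrt{q_0}$ until it is within $kd$ of the smaller. That is, set
$$
u=\min\{p_0,\ (\sqrt{q_0}+kd)^2\},\qquad v=\min\{q_0,\ (\sqrt{p_0}+kd)^2\}.
$$
Then $|\sqrt u-\sqrt v|\le kd$, so $H^2(u,v)\le k^2H^2(P,Q)$.

This removes little mass. Since $2d\sqrt b\le\frac\delta2 b+\frac2\delta d^2$ and $k\ge1$,
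$$
p_0\le(\sqrt Q+d)^2\le q_0+b+2d\sqrt{q_0}+2d\sqrt b+d^2\le(\sqrt{q_0}+kd)^2+\Big(1+\frac\delta2\Big)b .
$$
Hence $u\ge p_0-(1+\frac\delta2)b$, and symmetrically $v\ge q_0-(1+\frac\delta2)a$. Summing over $\mathcal X$ gives
$$
\|u\|,\ \|v\|\ \ge\ s:=1-\Big(2+\frac\delta2\Big)\varepsilon\ \ge\ \frac34 .
$$

Now normalise: let $U=u/\|u\|$ and $V=v/\|v\|$. Since $\delta\le1$ and $\varepsilon\le\delta/10$,
$$
\big(1+(1+\delta)\varepsilon\big)s\ \ge\ 1-\varepsilon+\frac\delta2\varepsilon-5\varepsilon^2\ \ge\ 1-\varepsilon .
$$
So $U\le p_0/s\le(1+(1+\delta)\varepsilon)p$, and likewise for $V$ and $q$. Thus $(U,V)$ is a ${\rm Sub}((1+\delta)\varepsilon)$-pair. Finally, using $2\sqrt{\|u\|\|v\|}\le\|u\|+\|v\|$,
$$
H^2(U,V)=\frac{2\sqrt{\|u\|\|v\|}-2\sum\sqrt{uv}}{\sqrt{\|u\|\|v\|}}
\le\frac{H^2(u,v)}{s}\le\frac43k^2H^2(P,Q)\le\frac4\delta H^2(P,Q).
$$
This gives the third inequality in (3) and proves Theorem 1. ∎

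## 3. Optimality

We use a variant of the three-point example in [VPJ, Section 4.2]. Let $0<\delta\le1$, $0<t\le\delta^2/100$ and $r=(2+4\delta)t$. Take
$$
p=\Big(\frac12-10t,\ \frac12+10t-r,\ r\Big),\qquad q=\Big(\frac12,\ \frac12,\ 0\Big),
$$
so that $d_{\rm TV}(p,q)=10t$.

The ${\rm TV}(t)$-pair $P=p+(t,0,-t)$, $Q=q+(-t,0,t)$ has $P-Q=(-8t,\ (8-4\delta)t,\ 4\delta t)$. Therefore
$$
h_{\rm TV}(t)\le\sum\frac{(P-Q)^2}{Q}\le256t^2+128t^2+16\delta^2t\le20\delta^2t .
$$

Let $\eta=2(1+\delta)t$. Every ${\rm Sub}(\eta)$-pair has $Q(3)=0$ and
$$
P(3)\ge1-(1+\eta)(1-r)\ge r-\eta=2\delta t .
$$
So $h_{\rm Sub}(\eta)\ge2\delta t$. By (1) and (2),
$$
n_{\rm Hub}(2t)\ \gtrsim\ n_{\rm TV}(t)\ \gtrsim\ \frac1\delta\,n_{\rm Sub}(2(1+\delta)t), \tag{5}
$$
and the right side is finite. Hence the factor $1/\delta$ in (1) is optimal.

Now let $\delta\to0$, which forces $t\to0$, and write $X\ll Y$ when $Y/X\to\infty$. Fix constants $0<c<1<C\le5/4$. Apply Theorem 1 on both sides of (5), with a fixed slack depending only on $c$ or $C$. This gives
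$$
n_{\rm TV}(ct)\lesssim n_{\rm Hub}(2ct)\lesssim_c n_{\rm Sub}(2t)\ \ll\ n_{\rm TV}(t)\lesssim n_{\rm Hub}(2t)\lesssim_C n_{\rm Sub}(2Ct).
$$
All these levels tend to zero and are at most $d_{\rm TV}(p,q)/4$, so they lie in the range of Theorem A. The remaining claims can be read off this chain.

- Since $n_{\rm Hub}(2ct)\ll n_{\rm TV}(t)$, the factor $2$ in (a) cannot be lowered.
- Since $n_{\rm Sub}(2t)\ll n_{\rm TV}(t)$ and $n_{\rm Sub}(2t)\ll n_{\rm Hub}(2t)$, the slack in (b) and (c) cannot be removed.
- Since $n_{\rm TV}(ct)\ll n_{\rm Sub}(2Ct)$ for $c,C$ arbitrarily close to $1$, the factor $1/2$ in the first inequality of (1) cannot be lowered.

This completes the proof of Theorem A. ∎

## 4. Remarks and credit

**The range of $\varepsilon$.** Some restriction on $\varepsilon$ is necessary for the upper bounds in (b) and (c). For $p=(\frac34,\frac14)$ and $q=(\frac14,\frac34)$, the TV sets meet at level $\frac14$ and the Huber sets meet at level $\frac13$. The subtractive sets are disjoint at every level below $1$.

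**Why pairs.** It is shown in [VPJ, Appendix C.1] that the nontrivial comparisons cannot come from inclusions between uncertainty sets. Our maps avoid this obstruction because each output distribution depends on both input distributions.

**Earlier ideas.** For the lower bound in (c), [VPJ] take the subtractive least favourable pair and add to each hypothesis the mass removed from the other. In our notation this is the choice $m=a+b$, and Steps 1 and 2 extend that idea. Adding mass to make two Huber neighbourhoods meet is a standard lower-bound device; see the proof of [CGR, Theorem 5.1]. The factor $2$ between Huber and TV radii is also familiar from local asymptotic robust testing [R].

## Appendix: proof of (2)

The result is due to Le Cam [L] and Birgé [B]. The proof below combines a saddle-point argument, as in [GJN], with the bounded statistic used in [Su]. Its only outside ingredient is the minimax theorem [Si]: if $F$ is continuous on a product of two nonempty compact convex subsets of Euclidean spaces, concave in the first variable and convex in the second, then $\max\min F=\min\max F$.

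Let $\mathcal P,\mathcal Q$ be nonempty compact convex sets of distributions on $\mathcal X$. Let $h\in[0,2]$ be the minimum of $H^2$ on $\mathcal P\times\mathcal Q$.

**Lower bound.** Let $(P,Q)$ attain $h$. By Cauchy–Schwarz, the two errors of any test on $n$ samples sum to at least
$$
\sum\min\{P^{\otimes n},Q^{\otimes n}\}\ge\frac12\Big(\sum\sqrt{P^{\otimes n}Q^{\otimes n}}\Big)^2=\frac12\Big(1-\frac h2\Big)^{2n}\ge\frac{1-nh}2 .
$$
Total error at most $1/10$ therefore requires $nh\ge4/5$. In particular, the sample complexity is infinite if $h=0$.

**Upper bound.** Suppose $h>0$. For $f\in[-1,1]^{\mathcal X}$, let
$$
F(f;P,Q)=\mathbb E_P(2f-f^2)-\mathbb E_Q(2f+f^2).
$$
This is concave in $f$ and affine in $(P,Q)$. For a given pair, the choice $f=(P-Q)/(P+Q)$, with $0/0=0$, gives
$$
F=\sum\frac{(P-Q)^2}{P+Q}\ge H^2(P,Q)\ge h .
$$
By the minimax theorem, a single $f$ satisfies $F(f;P,Q)\ge h$ for all pairs.

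Let $2\tau$ be the midpoint of $\min_{P\in\mathcal P}\mathbb E_P(2f-f^2)$ and $\max_{Q\in\mathcal Q}\mathbb E_Q(2f+f^2)$. Then for all $P\in\mathcal P$ and $Q\in\mathcal Q$,
$$
\mathbb E_Pf-\tau\ge\frac h4+\frac12\mathbb E_Pf^2,\qquad \tau-\mathbb E_Qf\ge\frac h4+\frac12\mathbb E_Qf^2 .
$$
Decide for $\mathcal P$ when the sample mean of $f$ exceeds $\tau$. By Chebyshev's inequality and the AM–GM inequality, each error probability is at most
$$
\frac{\mathbb Ef^2}{n\,(h/4+\mathbb Ef^2/2)^2}\le\frac2{nh}.
$$
So $n=\lceil40/h\rceil\le42/h$ samples suffice. ∎
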